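\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\TP}{TrPic}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rk}{rk}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Kb}{\mathcal{K}^{\rm b}_p}
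\newcommand{\td}{\widetilde}
\newcommand{\ot}{\otimes}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title{Derived Picard groups of selfinjective Nakayama algebras via thick subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volkov and Zvonareva computed the derived Picard groups of selfinjective
Nakayama algebras. We give a short proof of their theorem. Generation and
faithfulness come from one induction, which classifies certain thick
subcategories of the homotopy category of graded free modules over a truncated
polynomial ring by positive braids in the sense of Birman, Ko and Lee.
\end{abstract}

\section{Introduction}

Standard autoequivalences of the derived category of an algebra $A$, taken up to
isomorphism, form the derived Picard group $\TP(A)$ of Rouquier--Zimmermann
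\cite{RZ} and Yekutieli \cite{Ye}. It is known for only a few families, among
them hereditary algebras \cite{MY}, derived discrete algebras \cite{BPP} and
symmetric representation-finite algebras of type $D$ \cite{No}.

For selfinjective Nakayama algebras the answer involves braid groups. Their
actions on derived categories of Brauer tree algebras were constructed in
\cite{RZ,SZ}, and faithfulness results were obtained in \cite{KS,ST,MA}.
Zvonareva \cite{Zv} found generators of $\TP(A)$ in the symmetric case by means
of mutations. Volkov and Zvonareva passed to the selfinjective case using orbit
categories \cite{VZ1}, and then determined the group \cite{VZ2}. Their proof
combines this generating set with Efimov's work on the faithfulness of actions by
spherical twists, and uses smash products to carry faithfulness from one algebra
to another. Later Nordskova and Volkov \cite{NV} proved a general faithfulness
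theorem for spherical twists, and Eisele \cite{Ei} used orders to explain why the
answer depends so little on the multiplicity of a Brauer tree. Here we prove the
theorem of \cite{VZ2} without using any of these results on generation or
faithfulness.

Let $\kk$ be an algebraically closed field. Fix positive integers $m,n,t$ with
$\gcd(n,t)=1$. The algebra $\NN_{nm,tm}$ has vertices $i\in\ZZ_{nm}$ and arrows
$\beta_i:i\to i+1$, and its relations are the paths of length $tm+1$. Put
$N=\lfloor (t+n-1)/n\rfloor$.

\begin{theorem*}[Volkov--Zvonareva]
The group $\TP(\NN_{nm,tm})$ is isomorphic to

$1)$ $C_n\times\SSS_N(\kk)\times C_\infty$ when $m=1$;

$2)$ $\AAA_{m,n}\times\kk^*$ when $m>1$ and $t=1$;

$3)$ $\big(\BB(\td A_{m-1})\rtimes_{\varphi_{m,n}}C_{nm}\big)\times\SSS_N(\kk)\times C_\infty$
when $m>1$ and $t>1$.
\end{theorem*}

Section \ref{pre} explains the notation and states the results that we quote.
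The Picard group and part 1 are treated in Section \ref{pic}. For $m>1$ we work
in the homotopy category $\DD$ of graded free $\kk[x]/(x^{tm+1})$-modules, on
which the braid group on $tm+1$ strands acts (Section \ref{chords}). The main
step is Proposition \ref{cuts} in Section \ref{seccuts}: certain thick
subcategories of $\DD$ are in bijection with positive braids. Surjectivity of
this correspondence replaces the search for generators, and injectivity replaces
the faithfulness theorems. In Sections \ref{hel} and \ref{lift} we deduce that
the derived Picard group is governed by the centralizer of a periodic braid. For
$t=1$ this braid is central, which gives part 2 (Section \ref{t1}). For $t>1$ the
centralizer is the braid group of an annulus, which gives part 3 (Sections
\ref{cent} and \ref{t2}).

The work closest to Proposition \ref{cuts} is that of Licata and Queffelec
\cite{LQ}. For graded zigzag algebras they show that a braid is positive in the
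sense of \cite{BKL} exactly when it maps one half of a baric structure into
itself, and they reprove faithfulness. Our subcategory $\UU$ plays the role of
that half. The difference is that we classify subcategories which are not known
in advance to lie in the orbit of $\UU$. Splitting off one letter of a braid at a
time is an idea used in \cite{BT,NV} and, for tilting complexes, in \cite{AM}.
The link between thick subcategories and noncrossing partitions goes back to
\cite{IT}. Proposition \ref{Picard} and Lemmas \ref{grad} and \ref{centr} are
known; we give their sources and include proofs.

\section{Preliminaries}\label{pre}

\subsection{Standard equivalences and spherical twists}\label{tw}

Functors are $\kk$-linear and triangulated, and isomorphic objects are
identified. We write $\Hom^*(X,Y)=\bigoplus_s\Hom(X,Y[s])$, and $\thick(\dots)$
is the thick subcategory generated by the listed objects.

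Let $A$ be a basic finite-dimensional selfinjective algebra, and let $\Kb A$ be
the bounded homotopy category of finitely generated projective $A$-modules. Each
object is represented by a unique minimal complex, that is, one with radical
differential. The Nakayama functor $\nu$ is a Serre functor on $\Kb A$, so it
commutes with all autoequivalences. An autoequivalence is \emph{standard} if it
is the tensor product with an invertible complex of bimodules. By
\cite[Proposition 2.3]{RZ}, the elements $F\in\TP(A)$ with $FA\cong A$ form the
group $\Pic(A)\cong\Out(A)$. Those fixing every indecomposable projective form
its subgroup $\Pic_0(A)$.

\begin{Def}
A set $S$ of indecomposable objects permuted by $\nu$ is \emph{spherical} if
$$\dim\Hom(M,M'[s])=\delta_{s,0}(\delta_{M,M'}+\delta_{\nu M,M'})\qquad(M,M'\in S).$$
The \emph{twist} along $S$ is
$T_SX=\Cone\big(\bigoplus_{M\in S}\Hom^*(M,X)\ot M\to X\big)$.
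\end{Def}

The twist is the tensor product with the cone of the evaluation map
$\bigoplus_M\Hom_A(M,A)\ot M\to A$. We use the following basic fact about twists
along spherical sequences, due to Seidel--Thomas \cite{ST} and Efimov; see
\cite[Section 2]{Vo}. If a spherical set $S$ is a single $\nu$-orbit, then
\begin{equation}\label{conj}
T_S\in\TP(A)\qquad\text{and}\qquad FT_SF^{-1}=T_{FS}\quad\text{for all }F\in\TP(A).
\end{equation}
Hence $T_S$ and $T_{S'}$ commute if $T_SS'=S'$, and they satisfy the braid
relation if $T_ST_{S'}S=S'$.

\subsection{Graded modules}\label{gr}

Put $q=nm$, $l=tm$ and $\NN=\NN_{q,l}$, so that $m=\gcd(q,l)$ and
$N=\lceil l/q\rceil$. Let $R=\kk[x]/(x^{l+1})$ with $\deg x=1$, and let $\DD$ be
the bounded homotopy category of finitely generated $\ZZ$-graded free
$R$-modules. Write $\rho$ for the shift of the grading and $P_i=\rho^iR$. Then
$\Hom(P_i,P_j)=\kk x^{j-i}$ for $0\le j-i\le l$, and this space is zero
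otherwise. The Serre functor of $\DD$ is $\nu=\rho^l$.

An $\NN$-module is the same as a $\ZZ_q$-graded $R$-module. Reducing degrees
modulo $q$ gives a functor $\pi:\DD\to\Kb\NN$, which reflects isomorphisms and
satisfies
\begin{equation}\label{cov}
\Hom(\pi X,\pi Y)=\bigoplus_{d\in\ZZ}\Hom(X,\rho^{qd}Y).
\end{equation}
The modules $\bar P_i=\pi P_i$ are the indecomposable projectives. The functor
$\rho$ descends to the rotation of the quiver, an element $\rho\in\Pic(\NN)$ of
order $q$, and again $\nu=\rho^l$. Equivalently, grade $\NN$ by giving $\beta_0$
degree $1$ and the other arrows degree $0$. Then $\DD$ is the graded version of
$\Kb\NN$, the functor $\pi$ forgets the grading, and $\rho^q$ is the degree
shift.

The definition of spherical sets and twists makes sense in $\DD$. The twist along
a spherical $\nu$-orbit is an autoequivalence of $\DD$. Indeed, such an orbit
consists of the degree shifts of one graded complex over $\NN_{l,l}$, whose
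underlying complex is spherical. The bimodule complex defining its twist is
graded, and so is the dual complex, which is its inverse. On objects, the formula
$FT_SF^{-1}=T_{FS}$ is clear for any autoequivalence $F$ of $\DD$. Also on
objects, the twist along a spherical set with finitely many orbits is the product
of the twists along the orbits, by the octahedral axiom.

\subsection{The groups involved}\label{groups}

The cyclic group of order $d\le\infty$ is denoted by $C_d$, and
$\SSS_N(\kk)=\Aut\big(\kk[y]/(y^{N+1})\big)$. Thus $\SSS_1(\kk)=\kk^*$.

The braid group $\BB(A_l)$ has Artin generators $s_1,\dots,s_l$. The group
$\AAA_{m,n}$ is the quotient of $\BB(A_m)\times\ZZ^2$, where $\ZZ^2$ has basis
$r_1,r_2$, by the relations
$$(s_m\cdots s_1)^{m+1}=r_2^{m+1}r_1^{2m},\qquad r_2^n=1.$$
The affine braid group $\BB(\td A_{m-1})$ has generators $\td s_i$,
$i\in\ZZ_m$. For $m=2$ it is free. For $m>2$ cyclically adjacent generators
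satisfy the braid relation and all other pairs commute. Under $\varphi_{m,n}$ a
generator of $C_{nm}$ acts by $\td s_i\mapsto\td s_{i+1}$.

Put $\BB=\BB(A_l)$, $\delta=s_l\cdots s_1$ and $\epsilon=\delta s_1$. The full
twist $\delta^{l+1}=\epsilon^l$ is central, and every braid becomes a positive
word in the $s_i$ after multiplication by a high enough power of it \cite{Ga}.

Number the vertices of a convex polygon $0,\dots,l$, and call its sides and
diagonals \emph{chords}. We write $ij$ for the chord with endpoints $i<j$. Two
distinct chords are \emph{disjoint}, \emph{adjacent} (they share an endpoint) or
\emph{crossing}. By \cite{BKL}, $\BB$ has a presentation with one generator $a_c$
for each chord $c$, where $a_{i-1,i}=s_i$, and with relations
\begin{equation}\label{bkl}
\begin{aligned}
a_ca_{c'}&=a_{c'}a_c&&\text{for disjoint }c,c',\\
a_{ij}a_{ik}=a_{ik}a_{jk}&=a_{jk}a_{ij}&&\text{for }i<j<k.
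\end{aligned}
\end{equation}
Let $\BB^+$ be the submonoid of $\BB$ generated by the $a_c$.

\section{Main result}

\begin{theorem}\label{main}
$1)$ For $m=1$ we have $\TP(\NN)\cong C_n\times\SSS_N(\kk)\times C_\infty$.

$2)$ For $m>1$, $t=1$ we have $\TP(\NN)\cong\AAA_{m,n}\times\kk^*$.

$3)$ For $m>1$, $t>1$ we have
$$\TP(\NN)\cong\big(\BB(\td A_{m-1})\rtimes_{\varphi_{m,n}}C_{nm}\big)\times\SSS_N(\kk)\times C_\infty.$$
\end{theorem}

The three parts are proved in Sections \ref{pic}, \ref{t1} and \ref{t2}.

\subsection{The Picard group}\label{pic}

Let $e_i$ be the vertex idempotents and $J$ the radical of $\NN$. The sum $z$ of
all paths of length $q$ is central, $e_i\NN e_i=e_i\kk[z]$, and $e_{i+1}Je_i$ has
basis $\beta_iz^j$, $0\le j<N$. The next statement is
\cite[Proposition 1]{VZ2}.

\begin{prop}\label{Picard}
$\Pic(\NN)=\langle\rho\rangle\times\Pic_0(\NN)$ and $\Pic_0(\NN)\cong\SSS_N(\kk)$.
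\end{prop}

\begin{proof}
Up to an inner automorphism and a unique rotation, an automorphism $\mu$ of $\NN$
fixes all $e_i$. Such automorphisms are given by $\mu(\beta_i)=\beta_iu_i(z)$,
where the $u_i$ are arbitrary units of $\kk[y]/(y^N)$. Put
$f_\mu=y\prod_iu_i\in\kk[y]/(y^{N+1})$. Since $\mu(z)=f_\mu(z)$, we have
$f_{\mu\mu'}=f_{\mu'}(f_\mu)$. So $\mu\mapsto(y\mapsto f_\mu)$ is a homomorphism
onto $\SSS_N(\kk)$. Its kernel is given by $\prod u_i=1$, that is, by
$u_i=v_{i+1}/v_i$ for some units $v_i$. These are the conjugations by the
elements $\sum v_i(z)e_i$, which are all the inner automorphisms fixing every
$e_i$. Finally, conjugation by $\rho$ permutes the $u_i$ and does not change
$f_\mu$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
Let $F\in\TP(\NN)$, and let $X$ be a minimal complex representing $F\NN$, with
extreme nonzero terms $X^a$ and $X^b$, $a\le b$. As $\nu X\cong X$, each term is
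$\nu$-stable. For $m=1$ the functor $\nu$ permutes the $\bar P_i$ transitively,
so $\bar P_0$ is a summand of both $X^a$ and $X^b$. The composite
$X^a\to\bar P_0\to X^b$ is a chain map $X\to X[b-a]$. It is not radical, hence
not null-homotopic, and so $a=b$. Thus $X$ is a shifted basic progenerator, and
$\TP(\NN)=\Pic(\NN)\times\langle[1]\rangle$. Now apply Proposition \ref{Picard}.
\end{proof}

In the rest of the paper $m\ge2$, so $l,q\ge2$.

\subsection{Chords and the action of the braid group}\label{chords}

Put
$$\HH=\thick(P_1,\dots,P_l),\qquad
\UU=\thick(P_i:i>l)=\thick(\nu^d\HH:d\ge1).$$
In any complex the summands $P_i$ with $i>l$ form a subcomplex. Therefore, if
$\nu X\in\UU$, there is a triangle
\begin{equation}\label{trunc}
X'\to X\to X''\to X'[1]\qquad\text{with }X'\in\UU,\ X''\in\HH.
\end{equation}
Since $\Hom(P_i,P_j)=0$ for $i>j$, Serre duality gives, for $M,M'\in\HH$,
\begin{equation}\label{orth}
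\begin{aligned}
\Hom^*(\nu^dM,M')&=0\quad\text{for }d\ne0,-1,\\
\Hom^*(\nu^{-1}M,M')&\cong\Hom^*(M',M)^\vee.
\end{aligned}
\end{equation}
To each chord we attach an object of $\HH$ by setting $M_{0j}=P_j$ and
$M_{ij}=\Cone(x^{j-i}:P_i\to P_j)$ for $i>0$.

\begin{lemma}\label{typeA}
The indecomposable objects of $\HH$ are the shifts of the $M_c$, and
$\Hom^*(M_c,M_c)=\kk$. Moreover:

$(a)$ If $c,c'$ are disjoint, then $\Hom^*(M_c,M_{c'})=0$.

$(b)$ For $i<j<k$ there is a triangle $M_{ij}\to M_{ik}\to M_{jk}\to M_{ij}[1]$.
Its three maps form a basis of the sum of the spaces $\Hom^*$ between distinct
objects among $M_{ij},M_{ik},M_{jk}$.

$(c)$ If $c,c'$ cross, then $\Hom^*(M_c,M_{c'})\ne0$, and $\thick(M_c,M_{c'})$
contains $M_{c''}$ for a chord $c''$ adjacent to both.
\end{lemma}

\begin{proof}
The endomorphism algebra of $P_1\oplus\dots\oplus P_l$ is the path algebra of a
linearly oriented quiver of type $A_l$, and $\HH$ is its bounded derived
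category. The $M_{ij}$ are its indecomposable modules, with composition factors
$j,j-1,\dots,i+1$ from the top. Thus $\Hom(M_{ij},M_{i'j'})=\kk$ if
$i\le i'<j\le j'$, and $\Ext^1(M_{i'j'},M_{ij})=\kk$ if $i<i'\le j<j'$. In all
other cases these spaces vanish. This gives everything but the last claim. For
$i<i'<j<j'$ the nonzero map $M_{ij}\to M_{i'j'}$ has kernel $M_{ii'}$. As the
algebra is hereditary, $M_{ii'}[1]$ is a summand of the cone.
\end{proof}

By \eqref{orth} the $\nu$-orbit of $M_c$ is spherical. Denote its twist by $T_c$.
Again by \eqref{orth}, $T_cM_c=\nu^{-1}M_c[1]$, and
\begin{equation}\label{mut}
T_cM_{c'}=\Cone\big(\Hom^*(M_c,M_{c'})\ot M_c\to M_{c'}\big)
\quad\text{if }\Hom^*(M_{c'},M_c)=0.
\end{equation}
In particular, for disjoint $c,c'$ and for $i<j<k$,
\begin{equation}\label{act}
T_cM_{c'}=M_{c'},\qquad T_{ij}M_{ik}=M_{jk},\qquad T_{jk}M_{ij}=M_{ik}.
\end{equation}
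By the conjugation formula for twists, \eqref{act} gives the relations
\eqref{bkl} on objects. Hence the group $\Gamma=\BB\times\ZZ^2$ acts on the
isomorphism classes of objects of $\DD$, with $a_c$ acting as $T_c$, $r_1$ as
$[1]$ and $r_2$ as $\nu^{-1}$. Every element acts as some autoequivalence.
Consider the elements
$$\theta=\delta r_2^{-1},\qquad
\omega=\theta^{l+1}r_1^{-2l},\qquad
r=\epsilon^{-1}r_2r_1^2$$
of $\Gamma$, and note that $\omega$ is central.

\begin{lemma}\label{rot}
Up to shifts, $\theta$ acts on the $M_c$ by rotating the polygon one step. In
particular $\theta\,\UU=\UU$. Moreover $\omega P_j=P_j$ and $rP_j=P_{j+1}$ for
all $j$.
\end{lemma}

\begin{proof}
Since $\Gamma$ commutes with $\nu$, we may take $1\le j\le l$. Apply
$s_1,\dots,s_l$ in turn to $M_{0j}$. By \eqref{act} the first $j-1$ of them
produce $M_{j-1,j}$. Then $s_j$ acts as $\nu^{-1}[1]$, and the remaining ones
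move the endpoint $j$ to $l$. Therefore
$$\theta M_{0j}=M_{j-1,l}[1],\qquad\theta M_{ij}=M_{i-1,j-1}[2]\quad(i>0),$$
where the second formula follows from the first by taking cones. During $l+1$
steps a chord contains the vertex $0$ exactly twice, so
$\theta^{l+1}M_c=M_c[2l]$. Finally, $\epsilon P_1=\nu^{-1}\delta P_1[1]$ and
$\epsilon P_j=\delta M_{1j}$ for $j>1$. In both cases
$\epsilon P_j=P_{j-l-1}[2]$.
\end{proof}

\subsection{Cuts}\label{seccuts}

For a thick subcategory $\VV\subseteq\DD$ let $K(\VV)$ be the span of the classes
of its objects in $K_0(\DD)\ot\mathbb{Q}$. The latter space has basis $[P_i]$,
$i\in\ZZ$.

\begin{Def}
A \emph{cut} is a thick subcategory $\VV\supseteq\UU$ such that
$\nu\VV\subseteq\VV$ and the rank $\rk\VV=\dim K(\VV)/K(\UU)$ is finite.
\end{Def}

\begin{lemma}\label{step}
$(a)$ $a_c\,\UU=\thick(\UU,M_c)$ for every chord $c$.

$(b)$ Every cut $\VV\ne\UU$ contains some $M_c$.
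\end{lemma}

\begin{proof}
$(a)$ Let $X\in\UU$. By \eqref{orth}, only the objects $\nu^dM_c$ with $d\ge0$
occur in the cone defining $T_cX$. So $T_cX\in\thick(\UU,M_c)$. Conversely,
$a_c\,\UU$ contains $T_c\nu^{d+1}M_c=\nu^dM_c[1]$ for all $d\ge0$. By the same
cone it contains $X$.

$(b)$ Take $X\in\VV$ outside $\UU$. We have $\nu^dX\in\UU$ for large $d$, so
after applying a power of $\nu$ we may assume that $X\notin\UU$ and
$\nu X\in\UU$. Then $X''$ in \eqref{trunc} is a nonzero object of $\VV\cap\HH$.
Take an indecomposable summand.
\end{proof}

\begin{prop}\label{cuts}
For every cut $\VV$ there is a unique $w\in\BB^+$ with $\VV=w\,\UU$.
\end{prop}

\begin{proof}
By Lemma \ref{step}$(a)$ we have $\UU\subseteq w\,\UU$ for all $w\in\BB^+$. It
follows that
\begin{equation}\label{first}
w\,\UU\supseteq\thick(\UU,M_c)\qquad\text{for }w\in a_c\BB^+.
\end{equation}
This settles the case $\VV=\UU$. Let $\VV\ne\UU$, and use induction on the rank.

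Suppose that $u\in a_c\BB^+$ and $u\,\UU\subseteq\VV$. Then $u^{-1}\VV$ is a cut
of rank $\dim K(\VV)/K(u\,\UU)$. This is less than $\rk\VV$, by \eqref{first} and
because $[M_c]\notin K(\UU)$. By induction, exactly one $w\in u\BB^+$ satisfies
$w\,\UU=\VV$. Call it $w(u)$.

The set $\Sigma=\{c:M_c\in\VV\}$ is nonempty, and $w(a_c)$ is defined for every
$c\in\Sigma$, by Lemma \ref{step}. This proves existence. By \eqref{first}, every
$w\in\BB^+$ with $w\,\UU=\VV$ is one of the $w(a_c)$. It remains to show that
$w(a_c)=w(a_{c'})$ for distinct $c,c'\in\Sigma$.

If $c$ and $c'$ do not cross, order them so that $\Hom^*(M_{c'},M_c)=0$, and put
$u=a_ca_{c'}$. By Lemma \ref{typeA}, either the chords are disjoint or $u$ is one
of the three products in the second line of \eqref{bkl}. In both cases
$u\in a_c\BB^+\cap a_{c'}\BB^+$. Moreover
$u\,\UU=\thick(\UU,M_c,T_cM_{c'})\subseteq\VV$ by \eqref{mut}. Hence
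$w(a_c)=w(u)=w(a_{c'})$. If $c$ and $c'$ cross, Lemma \ref{typeA}$(c)$ gives a
chord $c''\in\Sigma$ adjacent to both, and $w(a_c)=w(a_{c''})=w(a_{c'})$.
\end{proof}

\begin{coro}\label{free}
If $b\in\BB$ and $b\,\UU=\UU$, then $b=1$.
\end{coro}

\begin{proof}
Choose $d\ge0$ with $\delta^db\in\BB^+$. By Lemma \ref{rot}, both $\delta^db$ and
$\delta^d$ send $\UU$ to the cut $\nu^{-d}\UU$. So they are equal.
\end{proof}

\subsection{Helices}\label{hel}

We borrow a word from the theory of exceptional collections.

\begin{Def}
A \emph{helix} is a sequence $E=(E_i)_{i\in\ZZ}$ of objects which generates $\DD$
as a thick subcategory and satisfies, for all $i,j,s$,
$$E_{i+l}=\nu E_i,\qquad\dim\Hom(E_i,E_j[s])=\dim\Hom(P_i,P_j[s]).$$
\end{Def}

The sequence $P=(P_i)$ is a helix. Autoequivalences, and hence elements of
$\Gamma$, act on helices termwise. Put $\AAA=\Gamma/\langle\omega\rangle$.

\begin{prop}\label{helices}
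The group $\AAA$ acts simply transitively on helices, and $r$ acts as $\rho$.
\end{prop}

\begin{proof}
\emph{Transitivity.} Let $E$ be a helix and $\VV=\thick(E_i:i>l)$. Since
$E_{i+l}=\nu E_i$ and $E$ generates $\DD$, we have
$\nu^d\UU\subseteq\VV\subseteq\nu^{-d}\UU$ for large $d$. So $\nu^{-d}\VV$ is a
cut. By Proposition \ref{cuts} we may move $E$ by an element of $\Gamma$ and
assume that $\VV=\UU$.

For $1\le i\le l$ we now have $\nu E_i\in\UU$ and $\Hom^*(\UU,E_i)=0$. The first
map in the triangle \eqref{trunc} for $E_i$ is thus zero, so $E_i\in\HH$. Hence
$E_1,\dots,E_l$ are shifts of objects $M_c$. Between any two of them $\Hom^*$ is
nonzero in exactly one direction, that of increasing index. By Lemma \ref{typeA}
the $l$ chords are distinct and pairwise adjacent. No three of them form a
triangle, because the maps in Lemma \ref{typeA}$(b)$ run cyclically. So they have
a common endpoint. After applying a power of $\theta$, this endpoint is $0$, and
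$E_1,\dots,E_l$ are shifts of $P_1,\dots,P_l$ in some order. The condition
$\Hom(E_i,E_j)\ne0$ for $i<j$ forces the order to be the given one and the shifts
to be equal. Thus $E=r_1^sP$ for some $s$.

\emph{Stabilizer.} By Lemma \ref{rot}, $\omega$ fixes $P$. Conversely, let
$g=b\,\theta^dr_1^s$ fix $P$, where $b\in\BB$. Then $g$ fixes $\UU$, so $b=1$ by
Corollary \ref{free}. Since $l\ge2$, the rotation $\theta^d$ must fix the vertex
$0$, so $l+1$ divides $d$. Modulo $\omega$, the element $g$ is then a shift,
which must be trivial.

\emph{The action of $r$.} An autoequivalence acting as $r^{-1}\rho$ fixes every
$P_i$, and hence every $M_c$. It therefore commutes on objects with all $T_c$,
and so with $\Gamma$. Consequently it fixes every helix $gP$.
\end{proof}

In particular $r^l=r_2^{-1}$ in $\AAA$.

\subsection{From helices to $\TP(\NN)$}\label{lift}

It is well known that rigid complexes can be graded; compare \cite{HZS,Ro}.

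\begin{lemma}\label{grad}
If $X\in\Kb\NN$ and $\Hom(X,X[1])=0$, then $X\cong\pi\td X$ for some
$\td X\in\DD$.
\end{lemma}

\begin{proof}
Let $\partial$ be the differential of $X$, and grade each term $X^s$ in any way.
This gives an action of $\kk^*$ on the terms which normalizes
$G=\prod_s\Aut_\NN(X^s)$. The group $\td G=G\rtimes\kk^*$ acts by conjugation on
the scheme of all differentials on these terms. Tangent vectors at $\partial$ are
chain maps $X\to X[1]$. They are null-homotopic, and hence tangent to the orbit
$G\partial$. So $\dim\td G\partial=\dim G\partial$, and the stabilizer of
$\partial$ in $\td G$ maps onto $\kk^*$. A maximal torus of the stabilizer then
maps onto $\kk^*$ too \cite[11.14]{Bo}. Thus $\partial$ is fixed by a
one-parameter subgroup lying over $\lambda\mapsto\lambda^h$ for some $h>0$. Its
weight spaces are preserved by $\partial$, by the $e_i$ and by the arrows other
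than $\beta_0$, while $\beta_0$ raises weights by $h$. Giving degree
$\lfloor j/h\rfloor$ to vectors of weight $j$ makes $X$ a complex of graded
projective modules.
\end{proof}

\begin{prop}\label{lifting}
For every $F\in\TP(\NN)$ there is a helix $E$ with $\pi E_i=F\bar P_i$ and
$E_{i+q}=\rho^qE_i$ for all $i$.
\end{prop}

\begin{proof}
By Lemma \ref{grad} each $F\bar P_i$ has a lift to $\DD$. Call a map
$F\bar P_i\to F\bar P_{i+1}$ an \emph{arrow} if it is the image of $\beta_i$
times a unit of $\kk[z]$. The other maps form a proper subspace, so some
component of $F(\beta_i)$ in the decomposition \eqref{cov} is an arrow. Shifting
the lifts one after another, we obtain maps $E_0\to E_1\to\dots\to E_q$ in $\DD$
which lift arrows, with $E_q=\rho^{qd}E_0$ for some $d$. Extend this sequence of
objects and maps to all integers by the rule $E_{i+q}=\rho^{qd}E_i$. The
composite $E_i\to E_j$ is nonzero for $0\le j-i\le l$.

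Let $f:E_i\to E_{i+l}$ be this composite. Serre duality gives a map
$g:E_{i+l}\to\nu E_i$ with $gf\ne0$. Both its source and its target lift
$F\bar P_{i+l}$, and noninvertible endomorphisms of $F\bar P_{i+l}$ annihilate
$\pi f$. So $g$ is an isomorphism, and $E_{i+l}=\nu E_i$. Now
$\rho^{qdl}E_0=E_{ql}=\rho^{ql}E_0$, whence $d=1$.

The nonzero composites show that
$\dim\Hom(E_i,E_j[s])\ge\dim\Hom(P_i,P_j[s])$. By \eqref{cov} the two sides have
the same sum over each residue class of $j$ modulo $q$, so they are equal.

Finally, let $X$ be any complex of graded $R$-modules with $\Hom^*(E_i,X)=0$ for
all $i$. Formula \eqref{cov} still applies and gives
$\Hom^*(F\NN,\pi X)=0$, so $X$ is acyclic. Compact objects with zero right
orthogonal generate all compact objects as a thick subcategory \cite{Ne}. Hence
$E$ generates $\DD$.
\end{proof}

Let $Z$ be the centralizer of $r^q$ in $\AAA$, and put
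$\bar Z=Z/\langle r^q\rangle$.

\begin{prop}\label{crit}
Let $\zeta:\bar Z\to\TP(\NN)$ be a homomorphism whose image commutes with
$\Pic_0(\NN)$, and suppose that
\begin{equation}\label{compat}
\zeta(g)\bar P_i=\pi(gP)_i\qquad(g\in Z,\ i\in\ZZ).
\end{equation}
Then $\TP(\NN)\cong\bar Z\times\Pic_0(\NN)$.
\end{prop}

\begin{proof}
Given $F\in\TP(\NN)$, take $E$ as in Proposition \ref{lifting}, and write $E=gP$
using Proposition \ref{helices}. The condition $E_{i+q}=\rho^qE_i$ says that
$gr^qP=r^qgP$, so $g\in Z$. By \eqref{compat}, $\zeta(g)^{-1}F\in\Pic_0(\NN)$.

Conversely, suppose that $\zeta(g)\in\Pic_0(\NN)$. Comparing minimal complexes,
we get $(gP)_i=P_{f(i)}$ with $f(i)\equiv i$ modulo $q$. Since $gP$ is a helix,
$f$ is strictly increasing and $f(i+l)=f(i)+l$. So $f(i)=i+qd$ for a constant
$d$, and $g=r^{qd}$.
\end{proof}

The homomorphism $\zeta$ will be built from the following twists. Put
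$Y_j=\Cone(x:P_j\to P_{j+1})$ for $j\in\ZZ$, so that $Y_j=M_{j,j+1}$ for
$1\le j<l$.

\begin{lemma}\label{desc}
Let $S=\{\rho^{md}Y:d\in\ZZ\}$, where either $Y=Y_j$, or $t=1$ and $Y=P_1$. Then
$S$ and $\pi S$ are spherical, and $\pi S$ is a single $\nu$-orbit. The element
$T_{\pi S}\in\TP(\NN)$ commutes with $\rho^m$ and with $\Pic_0(\NN)$, and
$T_{\pi S}\pi X=\pi T_SX$ for all $X\in\DD$.
\end{lemma}

\begin{proof}
Up to a power of $\rho$, the set $S$ is either the $\nu$-orbit of $M_{01}$ or the
union of the $\nu$-orbits of the objects $M_{md+1,md+2}$, $0\le d<t$, whose
chords are pairwise disjoint. So $S$ is spherical by \eqref{orth} and Lemma
\ref{typeA}. By \eqref{cov}, $\pi S$ is spherical and $\pi$ takes the evaluation
map for $S$ to the one for $\pi S$. There is one orbit because $\gcd(q,l)=m$. The
functor $\rho^m$ permutes $\pi S$. An element of $\Pic_0(\NN)$ fixes each member
of $\pi S$, as it only multiplies the differential by a central unit. Now use
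\eqref{conj}.
\end{proof}

\subsection{The case $t=1$}\label{t1}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
Here $l=m$, and $r^q=r_2^{-n}$ is central. So $Z=\AAA$ and $\bar Z=\AAA_{m,n}$.
Also $\Pic_0(\NN)\cong\kk^*$, since $N=1$. For $1\le i\le m$ let $S_i$ be the
$\nu$-orbit of $M_{i-1,i}$, and consider the assignment
$$s_i\mapsto T_{\pi S_i},\qquad r_1\mapsto[1],\qquad r_2\mapsto\rho^{-m}.$$
By \eqref{act}, $T_{S_i}S_j=S_j$ for $|i-j|>1$, and
$T_{S_i}T_{S_{i+1}}S_i=S_{i+1}$. By Lemma \ref{desc} and \eqref{conj}, the
assignment therefore defines a homomorphism $\Gamma\to\TP(\NN)$. It kills
$r_2^n$, its image commutes with $\Pic_0(\NN)$, and it satisfies \eqref{compat}.
In particular it sends $\omega$ to some $\mu\in\Pic_0(\NN)\cong\kk^*$. Choose
$\lambda\in\Pic_0(\NN)$ with $\lambda^{2m}=\mu$, and send $r_1$ to $\lambda[1]$
instead. The three properties are preserved, and now $\omega$ is killed as well.
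Apply Proposition \ref{crit}.
\end{proof}

\subsection{A centralizer in the braid group}\label{cent}

Let $t>1$. The next lemma is due to Bessis, Digne and Michel \cite{BDM}; see also
\cite[Section 3]{GMW}. The proof below is the familiar argument with geodesic
representatives, in the spirit of \cite{BH}.

We use that the braid group of $m$ points in $\mathbb{C}^*$ is
$\BB(\td A_{m-1})\rtimes\langle\kappa\rangle$, where $\kappa$ has infinite order
and $\kappa\td s_i\kappa^{-1}=\td s_{i+1}$ \cite{KP}. (For $m=2$ this is a
rewriting of its presentation as the Artin group of type $B_2$.) The base points
are the $m$-th roots of unity, $\kappa$ rotates them one step anticlockwise, and
$\td s_i$ is the clockwise half-twist along the arc of the unit circle from the
$i$-th point to the next.

\begin{lemma}\label{centr}
There is an isomorphism $\psi$ from
$\BB(\td A_{m-1})\rtimes\langle\kappa\rangle$ onto the centralizer of
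$\epsilon^m$ in $\BB$ such that $\psi(\kappa)=\epsilon^{-1}$ and
$\psi(\td s_1)=\prod_{d=0}^{t-1}a_{md+1,md+2}$.
\end{lemma}

\begin{proof}
Let $K_d\subset\mathbb{C}$ consist of $0$ and the $d$-th roots of unity, and let
$\xi$ be the first $l$-th root of unity. Realize $\BB$ as the braid group of
$\mathbb{C}$ based at $K_l$. Here $s_1,\dots,s_l$ are the clockwise half-twists
along the radius from $0$ to $\xi$ and along the successive arcs between
$\xi,\xi^2,\dots,\xi^l$. Then $\epsilon$ is the clockwise rotation by one step.
Lifting braids along the map $p$ that raises a complex number to the power $t$,
and adding a constant strand at $0$, defines a homomorphism $\psi$ with the
stated values. As $\kappa^m$ is central, its image commutes with $\epsilon^m$.

A \emph{star} for $K_d$ is an isotopy class of systems of $d$ simple arcs which
join $0$ to the other points of $K_d$ and meet only at $0$. We use two standard
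facts, for $d\ge2$ \cite[Chapters 1 and 2]{FM}. First, the braids fixing the
point $0$ act transitively on stars, and the stabilizer of the radial star is
generated by the one-step rotation. Second, each star has a unique geodesic
representative for the complete hyperbolic metric on $\mathbb{C}\setminus K_d$.

The covering $p:\mathbb{C}\setminus K_l\to\mathbb{C}\setminus K_m$ is a local
isometry, and $\epsilon^m$ acts on stars as a generator of its deck group. By the
second fact, $p^{-1}$ is a bijection from the stars for $K_m$ to the stars for
$K_l$ fixed by $\epsilon^m$. It is equivariant with respect to $\psi$.

Let $b\in\BB$ commute with $\epsilon^m$. Then $b$ fixes $0$, the only point of
$K_l$ fixed by $\epsilon^m$, and it takes the radial star to a star fixed by
$\epsilon^m$. By the first fact, $b\in\psi(g)\langle\epsilon\rangle$ for some
$g$, so $b$ lies in the image of $\psi$. If $\psi(g)=1$, then $g$ fixes the
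radial star, so $g=\kappa^d$. Then $\epsilon^d=1$, and $d=0$.
\end{proof}

\subsection{The case $t>1$}\label{t2}

\begin{proof}[Proof of part 3 of Theorem \ref{main}]
The group $\BB$ embeds in $\AAA$, and $r$ differs from $\epsilon^{-1}$ by a
central element. As $\epsilon^l$ is central and $\gcd(q,l)=m$, a braid commutes
with $r^q$ exactly when it commutes with $\epsilon^m$. By Lemma \ref{centr}, the
preimage of $Z$ in $\Gamma$ is
$\BB(\td A_{m-1})\rtimes\langle\epsilon,r_1,r_2\rangle$. The second factor is
free abelian with basis $r,r_1,r_2$, and in it $\omega=r^{-l}r_2^{-1}$.
Therefore
$$Z=\big(\BB(\td A_{m-1})\rtimes\langle r\rangle\big)\times\langle r_1\rangle,
\qquad
\bar Z\cong\big(\BB(\td A_{m-1})\rtimes_{\varphi_{m,n}}C_{nm}\big)\times C_\infty.$$

For $i\in\ZZ_m$ let $S_i=\{Y_j:j\equiv i\bmod m\}$, and put
$$\zeta(\td s_i)=T_{\pi S_i},\qquad\zeta(r)=\rho,\qquad\zeta(r_1)=[1].$$
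We have $\rho^q=1$, and $\rho T_{\pi S_i}\rho^{-1}=T_{\pi S_{i+1}}$ by
\eqref{conj}. So it suffices to check the affine braid relations that involve
$\td s_1$ and $\td s_j$ with $2\le j\le m-1$. There are none for $m=2$. For
$m\ge3$, formulas \eqref{act} give
$$T_{S_1}Y_j=Y_j\quad(3\le j\le m-1),\qquad
T_{S_1}T_{S_2}Y_1=T_{S_1}M_{13}=Y_2.$$
These twists commute with $\rho^m$, so $T_{S_1}S_j=S_j$ and
$T_{S_1}T_{S_2}S_1=S_2$. The relations follow from Lemma \ref{desc} and
\eqref{conj}. Thus $\zeta$ is a homomorphism $\bar Z\to\TP(\NN)$.

Its image commutes with $\Pic_0(\NN)$ by Lemma \ref{desc} and Proposition
\ref{Picard}. The group $Z$ is generated by $\psi(\td s_1)$, $r$ and $r_1$. These
act on helices as $T_{S_1}$, $\rho$ and $[1]$, which $\pi$ intertwines with their
images under $\zeta$. So \eqref{compat} holds, and Propositions \ref{crit} and
\ref{Picard} complete the proof.
\end{proof}

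\begin{thebibliography}{99}

\bibitem{AM} T. Aihara, Y. Mizuno, \emph{Classifying tilting complexes over
preprojective algebras of Dynkin type}, arXiv:1509.07387.

\bibitem{BDM} D. Bessis, F. Digne, J. Michel, \emph{Springer theory in braid
groups and the Birman--Ko--Lee monoid}, Pacific J. Math. 205 (2002).

\bibitem{BH} J. Birman, H. Hilden, \emph{On isotopies of homeomorphisms of
Riemann surfaces}, Ann. of Math. 97 (1973).

\bibitem{BKL} J. Birman, K. H. Ko, S. J. Lee, \emph{A new approach to the word
and conjugacy problems in the braid groups}, Adv. Math. 139 (1998).

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BT} C. Brav, H. Thomas, \emph{Braid groups and Kleinian singularities},
Math. Ann. 351 (2011).

\bibitem{BPP} N. Broomhead, D. Pauksztello, D. Ploog, \emph{Discrete derived
categories I: homomorphisms, autoequivalences and t-structures}, Math. Z. 285
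(2017).

\bibitem{Ei} F. Eisele, \emph{Bijections of silting complexes and derived Picard
groups}, arXiv:2101.06258.

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Ga} F. A. Garside, \emph{The braid group and other groups}, Quart. J.
Math. 20 (1969).

\bibitem{GMW} J. Gonz\'alez-Meneses, B. Wiest, \emph{On the structure of the
centralizer of a braid}, arXiv:math/0305156.

\bibitem{HZS} B. Huisgen-Zimmermann, M. Saor\'in, \emph{Geometry of chain
complexes and outer automorphisms under derived equivalence}, Trans. Amer. Math.
Soc. 353 (2001).

\bibitem{IT} C. Ingalls, H. Thomas, \emph{Noncrossing partitions and
representations of quivers}, Compos. Math. 145 (2009).

\bibitem{KP} R. P. Kent IV, D. Peifer, \emph{A geometric and algebraic
description of annular braid groups}, Internat. J. Algebra Comput. 12 (2002).

\bibitem{KS} M. Khovanov, P. Seidel, \emph{Quivers, Floer cohomology, and braid
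group actions}, J. Amer. Math. Soc. 15 (2002).

\bibitem{LQ} A. Licata, H. Queffelec, \emph{Braid groups of type ADE, Garside
monoids, and the categorified root lattice}, arXiv:1703.06011.

\bibitem{MY} J. Miyachi, A. Yekutieli, \emph{Derived Picard groups of finite
dimensional hereditary algebras}, Compositio Math. 129 (2001).

\bibitem{MA} I. Muchtadi-Alamsyah, \emph{Braid action on derived category of
Nakayama algebras}, Comm. Algebra 36 (2008).

\bibitem{Ne} A. Neeman, \emph{The connection between the $K$-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield
and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem{No} A. Nordskova, \emph{Derived Picard groups of symmetric
representation-finite algebras of type $D$}, arXiv:2112.09257.

\bibitem{NV} A. Nordskova, Y. Volkov, \emph{Faithful actions of braid groups by
twists along ADE-configurations of spherical objects}, arXiv:1910.02401.

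\bibitem{Ro} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories
triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).

\bibitem{RZ} R. Rouquier, A. Zimmermann, \emph{Picard groups for derived module
categories}, Proc. London Math. Soc. 87 (2003).

\bibitem{SZ} M. Schaps, E. Zakay-Illouz, \emph{Braid group action on the refolded
tilting complexes of the Brauer star algebra}, in: Representations of Algebras,
Beijing, 2002.

\bibitem{ST} P. Seidel, R. Thomas, \emph{Braid group actions on derived
categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem{Vo} Y. Volkov, \emph{Groups generated by two twists along spherical
sequences}, arXiv:1901.10904.

\bibitem{VZ1} Y. Volkov, A. Zvonareva, \emph{On standard derived equivalences of
orbit categories}, arXiv:1501.00709.

\bibitem{VZ2} Y. Volkov, A. Zvonareva, \emph{Derived Picard groups of
selfinjective Nakayama algebras}, arXiv:1508.01721.

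\bibitem{Ye} A. Yekutieli, \emph{Dualizing complexes, Morita equivalence and the
derived Picard group of a ring}, J. London Math. Soc. 60 (1999).

\bibitem{Zv} A. Zvonareva, \emph{On the derived Picard group of the Brauer star
algebra}, arXiv:1401.6952.

\end{thebibliography}
\end{document}
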